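\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{conj}{Conjecture}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\vol}{vol}

\title{Pluricanonical subsheaves and jet differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Demailly's theorem that a projective manifold of general type carries many Green--Griffiths jet differentials. Instead of using Morse inequalities, we show that the bundle of jet differentials contains a full rank direct sum of line bundles which are, on average, close to a large power of the canonical bundle. The proof rests on Serre's vanishing theorem and one elementary integral. It works in every characteristic, and gives the optimal leading term for the number of sections.
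\end{abstract}

\maketitle

Jet differentials are algebraic differential operators acting on the holomorphic curves of a projective manifold. Much of their interest comes from the following problem.

\begin{conj}[Green--Griffiths \cite{GG80}, Lang \cite{Lan86}]
On a complex projective manifold $X$ of general type, the images of all non constant holomorphic maps $\mathbb C\to X$ lie in a single proper algebraic subset.
\end{conj}

Throughout, $n=\dim X\geq 1$, and \emph{general type} means that $h^0(X,K_X^t)\geq c\,t^n$ for some $c>0$ and all large $t$. The operators of order $k$ and weighted degree $m$ form a vector bundle $E_{k,m}^{GG}\Omega_X$, introduced in \cite{GG80}, which we abbreviate to $E_{k,m}$. If $A$ is ample, each global section of $E_{k,m}\otimes A^{-1}$ vanishes along all entire curves \cite{SY96,Dem97}. Such sections were produced by Green and Griffiths on surfaces of general type, by Merker \cite{Mer15} on hypersurfaces of general type, and finally by Demailly in all cases.

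\begin{thm}[Demailly \cite{Dem11}]\label{thm:main}
Let $X$ be a projective manifold of general type. For every large enough $k$, the algebra $E_{k,\bullet}$ is big: there is $c_k>0$ such that
\[
h^0(X,E_{k,m})\geq c_k\,m^{n+nk-1}\qquad\text{for all } m\gg1 .
\]
Moreover, if $A$ is an ample line bundle, then $H^0(X,E_{k,m}\otimes A^{-1})\neq0$ for $m\gg k\gg1$.
\end{thm}

We know of two proofs in arbitrary dimension. Demailly's is a curvature computation on the jet spaces, followed by the holomorphic Morse inequalities \cite{Dem85,Bon98}. Cadorel's \cite{Cad19} is algebraic, and goes through new Morse inequalities attached to stratifications; its expanded version \cite{Cad26} also covers positive characteristic. Our purpose is to give an elementary proof which needs neither kind of Morse inequalities.

\subsection{Pluricanonical subsheaves}
From now on, $X$ is a smooth projective variety over an algebraically closed field $\Bbbk$ of any characteristic. For $k\geq2$ and $m\geq1$, we put
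\begin{equation}\label{eq:rt}
r=\operatorname{rk}E_{k,m},\qquad
\tau=\frac1{nk}\Bigl(1+\frac12+\dots+\frac1k\Bigr),\qquad
t=\lfloor\tau m\rfloor .
\end{equation}
We will deduce Theorem \ref{thm:main} from the following statement, which makes no assumption on $K_X$.

\begin{thm}\label{thm:sub}
Let $B$ be an ample line bundle on $X$. There is a constant $C$ such that, for all $k\geq2$ and all $m\geq m_0(k)$, one can find integers $d_1,\dots,d_r\geq0$ and an injective morphism of sheaves
\[
\bigoplus_{\alpha=1}^r K_X^{t}\otimes B^{-d_\alpha}\hookrightarrow E_{k,m},
\qquad\text{with}\qquad
\frac1r\sum_{\alpha=1}^r d_\alpha\leq C\,\frac mk .
\]
\end{thm}

Since $t$ has order $(m/k)\log k$, the twists by $B$ are negligible for large $k$. It remains to count the sections of the left hand side. Writing $\vol(K_X)=\lim_t n!\,h^0(X,K_X^t)/t^n$, we get the quantitative form of the theorem.

\begin{thm}\label{thm:vol}
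Let $A$ be any line bundle on $X$. There is a constant $C$ such that, for all $k\geq2$ and all $m\geq m_0(k)$,
\[
h^0(X,E_{k,m}\otimes A^{-1})\geq
\frac{(\log k)^n}{n!\,(k!)^n}\Bigl(\vol(K_X)-\frac C{\log k}\Bigr)\frac{m^{n+nk-1}}{(n+nk-1)!}.
\]
\end{thm}

This is the estimate of \cite[Theorem 4]{Cad19}, without the loss of an $\epsilon$ in the volume and without divisibility condition on $m$. Its leading term is optimal (Remark \ref{rem:sharp}).

\subsection{The method, and its relation to earlier work}
On a birational model of $X$, the bundle $E_{k,m}\otimes K_X^{-t}$ has a filtration whose quotients are products of powers of $n$ fixed line bundles, with exponents typically of size $m/k$. After a twist of that size, most quotients have many sections and no $H^1$. The few others have too small an $H^1$ to obstruct much. Hence most quotients have a section that lifts to the whole bundle, and these lifts define the morphism of Theorem \ref{thm:sub}.

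Several ingredients come from earlier proofs. The filtration of $E_{k,m}$ is due to Green and Griffiths. Its refinement into line bundles is the splitting principle of \cite{Cad19}, which is also used for logarithmic surfaces in \cite[Proposition 2.4]{GHX26}. The concentration of the exponents is Demailly's Monte-Carlo idea \cite{Dem11}, in the form given to it in \cite{Cad19}. Our inequality \eqref{eq:lift} is a variant of the subadditivity of $h^1-h^0$ along a filtration, which \cite{Cad26} attributes in this context to Merker. Restricting to a divisor in order to compare two twists is classical, see \cite{Siu93,Kur06}.

The difference lies in Proposition \ref{prop:lift}. The earlier proofs determine the leading coefficient of a lower bound for $h^0-h^1$, and must then make it positive. We only use orders of magnitude, and produce a subsheaf, in the spirit of Minkowski's successive minima. The positivity of $K_X$ is needed only when we count the sections of this subsheaf. As a result, the proof involves no intersection numbers, stratifications, ramified coverings, resolution of singularities or Fujita approximation.

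\subsection{Organization of the paper}
Section \ref{sec:filt} proves the lifting result for an arbitrary filtered bundle. Section \ref{sec:jets} describes the filtration of $E_{k,m}$. The three theorems are proved in Section \ref{sec:proof}. The Annex contains the estimate on the exponents.

\section{Filtered vector bundles}\label{sec:filt}

\subsection{Products of line bundles}
Varieties are integral. If $M$ and $G$ are line bundles on a projective scheme $Z$, and $G$ is globally generated, then
\begin{equation}\label{eq:mono}
h^0(Z,M)\leq h^0(Z,M\otimes G).
\end{equation}
Indeed, a general section of $G$ vanishes at no associated point of $Z$, so multiplication by it is injective.

In this section, we fix a projective variety $Y$ of dimension $n$, possibly singular, and line bundles $L_1,\dots,L_n$ on $Y$. For $b\in\mathbb Z^n$, we write $L^b=L_1^{b_1}\otimes\dots\otimes L_n^{b_n}$ and $|b|=\sum_i|b_i|$.

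\begin{lem}\label{lem:serre}
There are a very ample line bundle $\cO(1)$ on $Y$ and a constant $C_0$ such that, for all $b\in\mathbb Z^n$ and $d\in\mathbb Z$:
\begin{enumerate}
\item $L^b(d)$ is globally generated if $d\geq|b|$;
\item $h^1(L^b(d))=0$ if $d>|b|$;
\item $h^1(L^b(d))\leq C_0|b|^n$ if $1\leq d\leq|b|$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $H$ very ample such that all the $H\otimes L_i^{\pm1}$ are globally generated, and let $G$ be the direct sum of $H$ and of these $2n$ line bundles. The symmetric algebra $S^\bullet G$ is a quotient of some $\cO_Y[z_1,\dots,z_q]$, so it defines a closed subscheme of $Y\times\mathbb A^q$. Serre's vanishing theorem over the noetherian ring $\Bbbk[z_1,\dots,z_q]$ \cite[III.5.2]{Har77} gives $c\geq1$ with $H^1(Y,S^\bullet G\otimes H^c)=0$. Put $\cO(1)=H^c$. For $d\geq|b|$, the bundle $L^b(d)$ is a product of summands of $G$. It is therefore globally generated, and a direct summand of $S^\bullet G$. This proves (1) and (2).

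For (3), let $s=|b|$ and $D\in|\cO(s)|$. Then
\[
h^1(Y,L^b(d))\leq h^0(D,L^b(d+s))\leq h^0(D,\cO(3s))\leq h^0(Y,\cO(3s))\leq C_0s^n .
\]
The first and third inequalities come from the restriction sequence of $D$, since $L^b(d+s)$ and $\cO(2s)$ have no $H^1$ by (2). The second is \eqref{eq:mono}, as $L^{-b}(2s-d)$ is globally generated. The last holds because the Hilbert polynomial of $Y$ has degree $n$.
\end{proof}

Item (2) is also a special case of Fujita's vanishing theorem \cite[Theorem 1.4.35]{Laz04}.

\subsection{Lifting sections}
We keep the bundle $\cO(1)$ given by the lemma. The important point in the next statement is that the constant does not depend on $V$, nor on its rank.

\begin{prop}\label{prop:lift}
There is a constant $C_1$ with the following property. Let $V$ be a vector bundle on $Y$, with a filtration $0=V_0\subset\dots\subset V_r=V$ whose quotients are line bundles $Q_\alpha=V_\alpha/V_{\alpha-1}\cong L^{b_\alpha}$, where $b_\alpha\in\mathbb Z^n$. Let $\beta\geq1$ be an integer such that $\sum_\alpha|b_\alpha|^{2n}\leq r\beta^{2n}$. Then there are integers $d_\alpha\geq0$ and an injective morphism
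\[
\bigoplus_{\alpha=1}^r\cO(-d_\alpha)\hookrightarrow V,
\qquad\text{with}\qquad
\sum_{\alpha=1}^r d_\alpha\leq C_1r\beta .
\]
\end{prop}

\begin{proof}
Let $d_\alpha$ be the least $d\geq0$ for which the map $H^0(V_\alpha(d))\to H^0(Q_\alpha(d))$ is not zero, with $d_\alpha=\infty$ if there is none. Put $I_d=\{\alpha \mid d_\alpha>d\}$.

\smallskip
\emph{Step 1. Sections that do not lift use up $H^1$.} The long exact sequence gives
\[
h^1(V_\alpha(d))\leq h^1(V_{\alpha-1}(d))+h^1(Q_\alpha(d)).
\]
If $\alpha\in I_d$, then $H^0(Q_\alpha(d))$ injects into the kernel of $H^1(V_{\alpha-1}(d))\to H^1(V_\alpha(d))$, so we may subtract $h^0(Q_\alpha(d))$ from the right hand side. Summing over $\alpha$ and using $h^1(V(d))\geq0$, we get
\begin{equation}\label{eq:lift}
\sum_{\alpha\in I_d}h^0(Q_\alpha(d))\leq\sum_{\alpha=1}^r h^1(Q_\alpha(d)).
\end{equation}

\emph{Step 2. The set $I_d$ is small.} Let $d\geq1$. By Lemma \ref{lem:serre}, the right hand side of \eqref{eq:lift} is at most
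\[
C_0\sum_{|b_\alpha|\geq d}|b_\alpha|^n\leq C_0\,r\beta^{2n}/d^{\,n}.
\]
At most $r(2\beta/d)^{2n}$ indices satisfy $|b_\alpha|>d/2$. For each of the others, \eqref{eq:mono} gives
\[
h^0(Q_\alpha(d))\geq h^0(\cO(d-|b_\alpha|))\geq (d/2)^n/n!,
\]
since $\cO(1)$ has $n+1$ algebraically independent sections. Hence \eqref{eq:lift} implies
\[
\#I_d\leq C'r\,(\beta/d)^{2n},\qquad\text{where } C'=4^n+2^n\,n!\,C_0 .
\]

\emph{Step 3. Conclusion.} Using the trivial bound $\#I_d\leq r$ for $d\leq\beta$, we find
\[
\sum_\alpha d_\alpha=\sum_{d\geq0}\#I_d\leq r(\beta+1)+C'r\sum_{d>\beta}\frac{\beta^2}{d^2}\leq(2+C')\,r\beta .
\]
In particular all $d_\alpha$ are finite. For each $\alpha$, choose a morphism $\cO(-d_\alpha)\to V_\alpha$ which is not zero in $Q_\alpha$. At the generic point of $Y$, the sum of these morphisms is triangular with nonzero diagonal. It is therefore injective.
\end{proof}

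\section{Green--Griffiths jet bundles}\label{sec:jets}

\subsection{The standard filtration}
The algebra $E_{k,\bullet}=\bigoplus_mE_{k,m}$ is the sheaf of functions on the space of $k$-jets $f:\operatorname{Spec}\Bbbk[T]/(T^{k+1})\to X$, graded by the rescaling of $T$ (see \cite{GG80,Dem97}, and \cite{Voj07} in arbitrary characteristic). In \'etale coordinates $z_1,\dots,z_n$, it is the polynomial $\cO_X$-algebra on variables $z_i^{(j)}$, for $1\leq i\leq n$ and $1\leq j\leq k$. Here $z_i^{(j)}$ is the coefficient of $T^j$ in $z_i\circ f$, and has weight $j$.

If $w_1,\dots,w_n$ are other coordinates, Taylor's formula shows that
\[
w_i^{(j)}=\sum_{i'}\frac{\partial w_i}{\partial z_{i'}}\,z_{i'}^{(j)}+(\text{terms of degree at least $2$ in the jet variables}).
\]
Thus the powers of the ideal generated by the jet variables induce on $E_{k,m}$ a finite filtration by subbundles, with graded bundle
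\begin{equation}\label{eq:graded}
\bigoplus_{l_1+2l_2+\dots+kl_k=m}S^{l_1}\Omega_X\otimes\dots\otimes S^{l_k}\Omega_X .
\end{equation}

\subsection{Reduction to line bundles}
Let $Y$ be the closure of a rational section of the bundle of complete flags of $\Omega_X$. It is a projective variety with a birational morphism $p:Y\to X$. As $X$ is normal, $p_*\cO_Y=\cO_X$, so pulling back a vector bundle does not change its global sections. The tautological flag filters $p^*\Omega_X$ with line bundle quotients $L_1,\dots,L_n$, and
\[
L_1\otimes\dots\otimes L_n=p^*K_X .
\]
These data do not depend on $k$ or $m$. The flag induces on $S^lp^*\Omega_X$ a filtration whose quotients are the monomials of degree $l$ in the $L_i$. Applying this to each factor in \eqref{eq:graded}, we obtain the following.

\begin{lem}\label{lem:split}
Let $\Lambda_m$ be the set of $n\times k$ matrices $l=(l_{ij})$ of nonnegative integers with $\sum_{i,j}j\,l_{ij}=m$. Then $p^*(E_{k,m}\otimes K_X^{-t})$ has a filtration whose quotients are the line bundles $L^{b(l)}$, for $l\in\Lambda_m$, where
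\[
b_i(l)=l_{i1}+\dots+l_{ik}-t .
\]
\end{lem}

In particular $r=\#\Lambda_m$. The value of $t$ in \eqref{eq:rt} makes the exponents $b_i(l)$ small on average, as shown by the next lemma. It is proved in the Annex.

\begin{lem}\label{lem:moment}
Fix $k\geq2$. As $m\to\infty$, we have $r\sim\dfrac{m^{nk-1}}{(k!)^n(nk-1)!}$. Moreover, there is an integer $C_2$, depending only on $n$, such that for $m\geq m_0(k)$,
\[
\frac1r\sum_{l\in\Lambda_m}|b(l)|^{2n}\leq\Bigl(C_2\,\frac mk\Bigr)^{2n}.
\]
\end{lem}

\section{Proof of the main theorem}\label{sec:proof}

In this section, $C$ denotes various constants independent of $k$ and $m$, and $m$ is large compared to $k$.

\subsection{Construction of the subsheaf}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
By Lemmas \ref{lem:split} and \ref{lem:moment}, Proposition \ref{prop:lift} applies to the bundle $V=p^*(E_{k,m}\otimes K_X^{-t})$ with $\beta=C_2\lceil m/k\rceil$. It gives an injection $\bigoplus_\alpha\cO(-d_\alpha)\hookrightarrow V$ with $\sum_\alpha d_\alpha\leq Crm/k$.

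The coherent sheaf $p_*\cO(-1)$ is not zero, so its product with $B^c$ has a nonzero section for some $c\geq1$. Hence $p^*B^{-c}\subset\cO(-1)$, and we get an injection $\bigoplus_\alpha p^*B^{-cd_\alpha}\hookrightarrow V$. Pushing it forward to $X$ and tensoring with $K_X^t$ gives the result, with the integers $cd_\alpha$.
\end{proof}

\subsection{Counting sections}\label{sec:count}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:vol}]
Choose $B$ very ample such that $B\otimes A^{-1}$ and $B\otimes K_X^{-1}$ are globally generated, and let $D\in|B|$. For all $j\geq0$, \eqref{eq:mono} gives
\[
h^0(D,K_X^t\otimes B^{-j})\leq h^0(D,B^t)\leq Ct^{n-1}.
\]
Applying $d$ times the restriction sequence of $D$, we deduce that
\[
h^0(X,K_X^t\otimes B^{-d})\geq h^0(X,K_X^t)-Cd\,t^{n-1}\qquad(d\geq0).
\]
We now use Theorem \ref{thm:sub}, the inclusion $B^{-1}\subset A^{-1}$, and the bound $m/k\leq Ct/\log k$:
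\begin{equation}\label{eq:count}
h^0(X,E_{k,m}\otimes A^{-1})\geq\sum_{\alpha=1}^r h^0(X,K_X^t\otimes B^{-d_\alpha-1})
\geq r\Bigl(h^0(X,K_X^t)-\frac{C\,t^n}{\log k}\Bigr).
\end{equation}
On the other hand, Lemma \ref{lem:moment} and \eqref{eq:rt} give
\begin{equation}\label{eq:size}
\begin{aligned}
\lim_{m\to\infty}\frac{(n+nk-1)!}{m^{n+nk-1}}\;r\,t^n
&=\frac{(1+\frac12+\dots+\frac1k)^n}{(k!)^n}\prod_{i=0}^{n-1}\Bigl(1+\frac i{nk}\Bigr)\\
&=\frac{(\log k)^n}{(k!)^n}\Bigl(1+O\Bigl(\frac1{\log k}\Bigr)\Bigr).
\end{aligned}
\end{equation}

Assume that $X$ is of general type, so that $h^0(X,K_X^t)\geq c\,t^n$ for large $t$. As soon as $\log k\geq2C/c$, the right hand side of \eqref{eq:count} is at least $\frac c2\,r\,t^n$. By \eqref{eq:size}, this grows like a positive multiple of $m^{n+nk-1}$. Taking $A$ trivial, and then ample, we get the two assertions of Theorem \ref{thm:main}.

For Theorem \ref{thm:vol}, insert \eqref{eq:size} and $h^0(X,K_X^t)=(\vol(K_X)+o(1))\,t^n/n!$ in \eqref{eq:count}. The terms that tend to $0$ as $m\to\infty$ are absorbed by enlarging $C$.
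\end{proof}

The standard fact that the limit defining $\vol(K_X)$ exists (see \cite[Example 11.4.7]{Laz04} and \cite{LM09}) serves only to state Theorem \ref{thm:vol} in terms of the volume. It plays no role in \eqref{eq:count} or in Theorem \ref{thm:main}.

\begin{rem}
In \cite[Theorem 4]{Cad19}, the estimate is stated on a generically finite cover $q:X'\to X$, and the leading coefficient constructed there is the volume of an ample subsheaf of $q^*K_X$. This form follows too. The morphism of Theorem \ref{thm:sub} remains injective on $X'$. We can then repeat the count above with a very ample $B'$ on $X'$ such that $B'\otimes q^*B^{-1}$ is globally generated. This gives Theorem \ref{thm:vol} for $q^*E_{k,m}$, with leading coefficient $\vol(q^*K_X)$.
\end{rem}

\begin{rem}\label{rem:sharp}
The leading term of Theorem \ref{thm:vol}, including the factor $n!$, cannot be improved. Let $D$ be a divisor in $|\cO(1)|$ on $Y$, let $b\in\mathbb Z^n$ and $s=|b|$. The bundles $L^{-b}(s)$ and $p^*K_X^{-t}(nt)$ are globally generated, so \eqref{eq:mono} and the restriction sequence of $D$ give
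\[
h^0(Y,p^*K_X^t\otimes L^b)\leq h^0(Y,p^*K_X^t(s))\leq h^0(X,K_X^t)+s\,h^0(D,\cO(nt+s)).
\]
The last term is at most $C(s\,t^{n-1}+s^n)$. Summing over the quotients of Lemma \ref{lem:split}, and using Lemma \ref{lem:moment} with H\"older's inequality, we get
\[
h^0(X,E_{k,m})\leq r\Bigl(h^0(X,K_X^t)+\frac{C\,t^n}{\log k}\Bigr).
\]
Thus, for $A$ trivial, the reverse inequality holds in Theorem \ref{thm:vol} once $-C$ is replaced by $+C$.
\end{rem}

\section{Annex. A computation on the simplex}

We prove Lemma \ref{lem:moment}. Let $N=nk$, let $\Delta=\{y\in\mathbb R_+^N \mid \sum y_{ij}=1\}$, and let $P$ be the uniform probability measure on $\Delta$.

\smallskip
\emph{Step 1. From sums to integrals.} Send $l\in\Lambda_m$ to the point $y=(j\,l_{ij}/m)$ of $\Delta$. Forgetting $y_{11}$ identifies $\Delta$ with a simplex of volume $1/(N-1)!$ in $\mathbb R^{N-1}$. Since $l_{11}$ has weight $1$, it identifies $\Lambda_m$ with the set of points of this simplex that lie in the lattice $\prod_{(i,j)\neq(1,1)}\frac jm\mathbb Z$, whose covolume is $(k!)^n/m^{N-1}$. This gives the asymptotic value of $r$, and shows that $\Lambda_m$ becomes equidistributed in $\Delta$.

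Fix $i$. We have $b_i(l)/m=\lambda(y)+O(1/m)$, where $\lambda$ is the linear form
\[
\lambda(y)=\sum_j\frac{y_{ij}}j-\tau\sum_{i',j}y_{i'j}.
\]
Hence
\begin{equation}\label{eq:limit}
\lim_{m\to\infty}\frac1r\sum_{l\in\Lambda_m}\Bigl(\frac{b_i(l)}m\Bigr)^{2n}=\int_\Delta\lambda^{2n}\,dP .
\end{equation}

\emph{Step 2. Estimate of the integral.} The coefficients $c_1,\dots,c_N$ of $\lambda$ are obtained from the numbers $1,\frac12,\dots,\frac1k,0,\dots,0$ by subtracting their mean $\tau$. Therefore
\[
\sum_\nu c_\nu=0,\qquad |c_\nu|\leq1,\qquad \sum_\nu c_\nu^2\leq\sum_j\frac1{j^2}<2 .
\]
Consider the measure $d\mu=e^{-\sum x_\nu}dx$ on $\mathbb R_+^N$. Since $(1-u)^{-1}\leq e^{u+u^2}$ for $|u|\leq\frac12$, we have
\[
\int e^{\pm\lambda/2}\,d\mu=\prod_\nu\Bigl(1\mp\frac{c_\nu}2\Bigr)^{-1}\leq e^{1/2}<2 .
\]
Now $\lambda^{2n}\leq4^n(2n)!\cosh(\lambda/2)$. Writing $x=\rho y$ with $\rho>0$ and $y\in\Delta$, and integrating in $\rho$, we obtain
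\[
N^{2n}\int_\Delta\lambda^{2n}\,dP\leq\frac{(N+2n-1)!}{(N-1)!}\int_\Delta\lambda^{2n}\,dP=\int\lambda^{2n}\,d\mu<2\cdot4^n(2n)! .
\]
By \eqref{eq:limit}, the mean of $b_i(l)^{2n}$ over $\Lambda_m$ is thus at most $2\cdot4^n(2n)!\,(m/nk)^{2n}$ for large $m$. Since $|b|^{2n}\leq n^{2n}\sum_ib_i^{2n}$, the lemma follows. \qed

\end{document}
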